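\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The minimum of an asymptotic character]{The minimum of an asymptotic character of a simple Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex simple Lie group of dimension $d$, and let $c(G)$ be the largest constant such that the real part of every nontrivial asymptotic character of $G$ takes a value $\le -c(G)$. Etingof and Rains bounded $c(G)$ from below by $d^{-(1/2+o(1))d}$, bounded $c(SL_n)$ from above by $(4/\pi^2)^{n-2}$, and asked for the true rate of decay. We prove that $-\log c(G)$ lies between two positive absolute multiples of $d$ for all $G$. In particular, $c(SL_n)=e^{-\Theta(n^2)}$. The upper bound rests on a positivity theorem for orbital integrals on an unbounded region. Averaging over spheres gives the lower bound $(2/e)^{d/2}e^{-4d^{1/3}}$, and we show that in large rank it can be improved by a factor exponential in $d$. The order of decay is the same for ordinary characters.
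\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Asymptotic characters of simple Lie groups}
Throughout, $G$ is a simply connected complex simple Lie group of dimension $d$, and $G_c$ is its compact form. The Killing form makes $V:=i\,{\rm Lie}\,G_c$ a Euclidean space of dimension $d$. We use it to regard weights as vectors in the real Cartan subspace $\h_\R\subset V$. Let $R_+$ be the set of positive roots and $\rho$ their half-sum; recall that $|\rho|^2=d/24$. Write $\chi_\mu$ for the irreducible character with highest weight $\mu$.

The {\bf asymptotic character} of $G$ is the orbital integral
$$
X(\lambda,x):=\int_{G_c}e^{i(\lambda,gx)}dg,\qquad \lambda,x\in V,
$$
where $dg$ is the Haar probability measure. It is symmetric in $\lambda,x$ and $G_c$-invariant in each of them. For dominant integral $\lambda$ it is the limit of $\chi_{N\lambda}(e^{ix/N})/\chi_{N\lambda}(1)$ as $N\to\infty$ (\cite{He}). By Harish-Chandra's formula (\cite{HC}), for regular $\lambda,x\in\h_\R$,
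\begin{equation}\label{hc}
X(\lambda,x)={\rm const}\cdot\frac{\sum_{w\in W}\det(w)e^{i(\lambda,wx)}}{\prod_{\alpha\in R_+}(\alpha,\lambda)(\alpha,x)},
\end{equation}
where $W$ is the Weyl group. Comparison with Weyl's formulas gives
\begin{equation}\label{rho}
X(\rho,x)=\prod_{\alpha\in R_+}\frac{\sin\frac12(\alpha,x)}{\frac12(\alpha,x)},\qquad
\frac{\chi_\mu(e^{ix})}{\chi_\mu(1)}=\frac{X(\mu+\rho,x)}{X(\rho,x)}.
\end{equation}

\subsection{The constant $c(G)$ and earlier bounds}
Put
$$
c(G,\lambda):=-\inf_{x\in V}\re X(\lambda,x),\qquad c(G):=\inf_{\lambda\in\h_\R\setminus0}c(G,\lambda).
$$
Rescaling $\lambda$ does not change $c(G,\lambda)$. Garibaldi, Guralnick and Rains \cite{GGR} proved that $c(G)>0$. Etingof and Rains \cite{ER} made this quantitative, showing that
$$
c(G)\ge \frac{e^{-1}(1-e^{-1})^{\frac d2+1}}{(\frac d2+1)^{\frac d2+1}(\log(\frac d2+1))^{\frac d2}},\qquad c(SL_n)\le\Big(\frac4{\pi^2}\Big)^{n-2}.
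$$
These estimates, the best we have found in the literature, place $-\log c(SL_n)$ between the orders $n$ and $n^2\log n$. The problem of narrowing this gap is raised in \cite[Subsection 1.3]{ER}.

\subsection{Main results}
Our first theorem determines the order of $\log c(G)$.

\begin{theorem}\label{main}
There is an absolute constant $\kappa>0$ such that for every $G$
$$
(2/e)^{d/2}e^{-4d^{1/3}}\le c(G)\le e^{-\kappa d}.
$$
In particular, $c(SL_n)=e^{-\Theta(n^2)}$.
\end{theorem}

The lower bound is the easy half. It comes from the inequality $c(G)\ge b_d$, where $-b_d$ is the minimum of the Fourier transform of the uniform probability measure on the unit sphere in $\R^d$. This Bessel constant, whose size is $(2/e)^{d/2+o(d)}$, is well known from the study of distance-avoiding sets (\cite{OV,BPT}) and of ranges of Laplace eigenfunctions (\cite{Kr}).

For the upper bound we take $\lambda$ with eigenvalues $1,0,-1$ in the vector representation of a classical group, the nonzero ones making up a small fixed proportion. We show that for every $x$ the number $X(\lambda,x)$ is either positive or of size at most $e^{-\kappa d}$. The weight $\rho$ used in \cite{ER} behaves differently: by \eqref{rho}, for even $n$ one has $c(SL_n,\rho)\ge (2/3\pi)^{n-1}$.

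The bound $c(G)\ge b_d$ is an equality for $SL_2$. For $Sp_4$ it gives about $0.0159$, while the numerical value in \cite{ER} is $0.0204$. One might therefore guess that $(2/e)^{d/2}$ is the exact exponential rate. This is false.

\begin{theorem}\label{beyond}
There is an absolute constant $\delta>0$ such that
$$
c(G)\ge (2/e)^{d/2}e^{\delta d}
$$
for all but finitely many $G$.
\end{theorem}

Theorem \ref{main} has a counterpart for ordinary characters. Let
$$
\tilde c(G):=\inf_{\mu\ne0}\ \max_{g\in G_c}\Big(-\re\frac{\chi_\mu(g)}{\chi_\mu(1)}\Big),
$$
where $\mu$ runs over the nonzero dominant integral weights.

\begin{corollary}\label{char}
For every $G$ we have $b_d\le\tilde c(G)\le c(G)$. Hence the bounds of Theorem \ref{main} also hold for $\tilde c(G)$.
\end{corollary}

Here the inequality $b_d\le \tilde c(G)$ is a special case of Kr\"oger's theorem \cite{Kr}. The new point is the existence of nontrivial irreducible characters with $\re\chi\ge-e^{-\Omega(d)}\chi(1)$ on all of $G_c$.

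The lower bound of Theorem \ref{main} is proved in Section 2, and Theorem \ref{beyond} in Section 3. Section 4 contains the positivity theorem, from which the upper bound is deduced in Section 5. These two sections are independent of Sections 2 and 3. Corollary \ref{char} is proved in Section 6.

\begin{remark}
We do not determine the exact exponential rate. Our proofs show that, as $d\to\infty$,
$$
10^{-16}\le\liminf\frac{-\log c(G)}{d}\le\limsup\frac{-\log c(G)}{d}<\frac12\log\frac e2=0.1534\ldots
$$
No effort was made to optimize the constant on the left, and our $\delta$ is not explicit. We do not know whether the limit exists.
\end{remark}

\begin{remark}
Several ideas in Section 4 are borrowed. Contour integral formulas of the kind used there appear, for Schur functions, in \cite{GP}. Identity \eqref{loop} is a loop equation in the sense of random matrix theory. Factoring a multiple orthogonal polynomial into ordinary orthogonal polynomials, and using a fixed point argument, is the classical treatment of Angelesco systems (\cite{Ap,VA}). That theory concerns positive weights. Ours are complex, and then even ordinary Hankel determinants can vanish (\cite{CDHI}). Zeros of unitary orbital integrals also play a role in \cite{GGN}, where the matrices have bounded norm. We need a zero-free region in which a positive proportion of the eigenvalues of $x$ is unrestricted.
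\end{remark}

\section{The Bessel lower bound for $c(G)$}

Let $\nu:=\frac d2-1$, and let $d\xi$ be the uniform probability measure on the unit sphere $S\subset V$. Then
\begin{equation}\label{sphere}
\int_Se^{i(y,\xi)}d\xi=\Omega_d(|y|),\qquad \Omega_d(t):=\Gamma(\nu+1)(2/t)^\nu J_\nu(t),
\end{equation}
and $b_d=-\min_{t>0}\Omega_d(t)$. The next two lemmas give the lower bound of Theorem \ref{main}.

\begin{lemma}
We have $c(G)\ge b_d$.
\end{lemma}

\begin{proof}
If $|\lambda|=1$, then $\int_SX(\lambda,t\xi)d\xi=\Omega_d(t)$, because $G_c$ acts by isometries. So $\re X(\lambda,\cdot)$ is at most $\Omega_d(t)$ at some point of the sphere of radius $t$.
\end{proof}

\begin{lemma}\label{bd}
We have $b_d\ge(2/e)^{d/2}e^{-4d^{1/3}}$.
\end{lemma}

\begin{proof}
For $d=3$ this follows from $\Omega_3(3\pi/2)=-2/(3\pi)$. Otherwise $d\ge8$ and $\nu\ge3$. The function $y=\sqrt tJ_\nu(t)$ satisfies $y''+qy=0$ with $q=1-(\nu^2-\frac14)t^{-2}$. For $t>\nu$ we have $q>0$ and
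$$
(y^2+y'^2/q)'=-q'y'^2/q^2\le0,
$$
and $y^2+y'^2/q\to2/\pi$ at infinity. Let $t_0$ be the minimum point of $y$ between the first two positive zeros $j_{\nu,1}<j_{\nu,2}$ of $J_\nu$. Since $j_{\nu,1}>\nu$, we get $y(t_0)\le-\sqrt{2/\pi}$. By Stirling's inequality,
$$
b_d\ge-\Omega_d(t_0)\ge2(2/e)^\nu(\nu/t_0)^{\nu+\frac12}\ge(2/e)^{d/2}e^{1-\frac76(t_0-\nu)}.
$$
The bound of Qu and Wong \cite{QW} gives $j_{\nu,2}<\nu+3.25\nu^{1/3}+3.16\nu^{-1/3}$. Hence $\frac76(t_0-\nu)-1\le3.01d^{1/3}+1.56\le4d^{1/3}$.
\end{proof}

\section{An exponential improvement of the Bessel bound}

In this section $\lambda\in\h_\R$ is a unit vector, $u:=\re X(\lambda,\cdot)$ and $c:=c(G,\lambda)$, so that $u+c\ge0$. For $x\in V$ and $m\ge1$ let
$$
N(x):=\sqrt d\,\|\ad x\|,\qquad T_m(x):=d^{m-1}\Tr(\ad x)^{2m},
$$
where $\|\cdot\|$ is the operator norm. Then $T_1(x)=|x|^2\le N(x)^2$ and $0\le T_m(x)\le N(x)^{2m-2}|x|^2$. We will show that the Bessel bound can be nearly attained only if the moments $T_m(\lambda)$ are close to those of a Gaussian vector. For such $\lambda$ the product formula \eqref{rho} gives a better bound.

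\subsection{A bound from the product formula}
We start with a form of the Li--Yau Harnack inequality \cite{LY}.

\begin{lemma}\label{harnack}
If $u(x_0)\le0$, then $u(x)\le c\exp(\frac32d^{1/3}|x-x_0|^{2/3})$ for all $x\in V$.
\end{lemma}

\begin{proof}
Let $K_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/4t}$, so that $K_t*u=e^{-t}u$. Let $l:=|x-x_0|>0$ and $\tau>0$. From $|z-x_0|^2\le(1+\tau)(|z-x|^2+l^2/\tau)$ we get
$$
K_t(z-x)\le(1+\tau)^{d/2}e^{l^2/(4t\tau)}K_{(1+\tau)t}(z-x_0).
$$
Integrating against $u+c$ gives $e^{-t}u(x)\le c\,e^{\tau d/2+l^2/(4t\tau)}$. Take $\tau=(l/d)^{2/3}$ and $t=\tau d/2$.
\end{proof}

\begin{corollary}
For $0<\theta<1$,
\begin{equation}\label{rhotest}
-\frac{\log c}d\le\sum_{m\ge1}\frac{\zeta(2m)}{2m}\,\theta^{2m}\frac{T_m(\lambda)}{N(\lambda)^{2m}}+3(1-\theta)^{2/3}.
\end{equation}
\end{corollary}

\begin{proof}
Let $x_0:=2\pi\sqrt d\,\rho/N(\lambda)$, so $|x_0|\le2d$. By \eqref{rho},
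$$
u(\theta x_0)=\prod_{\alpha\in R_+}\frac{\sin\pi\theta a_\alpha}{\pi\theta a_\alpha},\qquad a_\alpha:=\frac{(\alpha,\lambda)}{\|\ad\lambda\|}.
$$
Since $\max|a_\alpha|=1$, we have $u(x_0)=0$. Since $-\log\frac{\sin\pi a}{\pi a}=\sum_m\zeta(2m)a^{2m}/m$ for $|a|<1$, the series in \eqref{rhotest} equals $-\frac1d\log u(\theta x_0)$. Now apply Lemma \ref{harnack}.
\end{proof}

\subsection{Gaussian estimates}
For the rest of this section $G$ runs through an infinite sequence of distinct groups of one classical type, and limits are taken along this sequence. Let $Z$ be the centered Gaussian vector in $V$ with covariance $d^{-1}{\rm Id}$.

We use two standard facts about Gaussian elements of classical Lie algebras (see \cite{AGZ,Me}). First, each moment of $N(Z)$ is bounded. Second, the eigenvalues of $\sqrt dZ$ in the vector representation obey the semicircle law of radius $\sqrt2$, with convergence of moments. All but $O(\sqrt d)$ of the eigenvalues of $\ad Z$ are sums or differences of pairs of eigenvalues of $Z$. Therefore
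\begin{equation}\label{wigner}
\E T_m(Z)\to\gamma_m:=2^{-m}C_mC_{m+1},\qquad C_m:=\frac1{m+1}\binom{2m}m,
\end{equation}
where $\gamma_m$ is the $2m$-th moment of the sum of two independent semicircular variables of radius $\sqrt2$. In particular, $\gamma_m^{1/2m}\to2\sqrt2$ as $m\to\infty$.

Call a sequence of real polynomials $Q$ on $V$ (one for each group) {\bf tame} if their degrees are bounded and $|Q(x)|+|\nabla Q(x)|\le C(1+N(x))^C$ with $C$ independent of the group.

\begin{lemma}\label{tame}
Fix $m$, and write $T_m=\sum_{j=0}^m|x|^{2m-2j}H_j$ with $H_j$ harmonic and homogeneous of degree $2j$. Then each $H_j$ is $G_c$-invariant and tame, and the constant $H_0$ tends to $\gamma_m$.
\end{lemma}

\begin{proof}
Invariance follows from uniqueness of the decomposition. Also $H_0=\int_ST_m\,d\xi=\E T_m(Z)/\E|Z|^{2m}\to\gamma_m$.

The Cauchy--Schwarz inequality for traces gives $|\nabla T_m(x)|\le2mN(x)^{2m-2}|x|$, so $T_m$ is tame. Tameness is preserved by products and by linear combinations with bounded coefficients. Since $N$ is a norm and $N(Z)$ has bounded moments, it is also preserved, for each fixed $s\ge0$, by
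$$
Q\mapsto\E\,Q(\cdot+\sqrt sZ)=\sum_l\frac{s^l}{2^ll!}(\Delta/d)^lQ,
$$
where $\Delta$ is the Laplacian. By Lagrange interpolation in $s$, it is preserved by $\Delta/d$. Finally,
$$
\Delta(|x|^{2a}H_j)=2a(2a+4j+d-2)|x|^{2a-2}H_j.
$$
Thus $(\Delta/d)^{m-j}T_m$ is a combination of the polynomials $|x|^{2j-2l}H_l$, $l\le j$, with bounded coefficients, and the coefficient of $H_j$ is at least $1$. Induction on $j$ finishes the proof.
\end{proof}

\subsection{A second moment argument}
Fix $\psi\in[\frac12,1)$, and let
$$
\theta:=\frac{2\psi}{1+\psi^2},\qquad t:=\frac{\theta d}2,\qquad \pi_j:=\frac{J_{\nu+j}(t)}{J_\nu(t)}.
$$
For large $d$ we have $d/4\le t<\nu$, so all $J_{\nu+j}(t)$, $j\ge0$, are positive. Debye's asymptotic formula (\cite[\S8.4]{Wa}) gives, with $w:=\sqrt{1-\theta^2}$,
\begin{equation}\label{debye}
\lim\frac2d\log\Omega_d(t)=\log\frac2e+w-\log(1+w)>\log\frac2e.
\end{equation}

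\begin{lemma}\label{turan}
For large $d$ we have $0<\pi_j\le1$ for all $j\ge 0$. For fixed $M\ge1$,
$$
\liminf d(\pi_M^2-\pi_{2M})\ge\frac{4\psi^{2M+1}}{1-\psi^2}.
$$
\end{lemma}

\begin{proof}
Let $\sigma_j:=\pi_j/\pi_{j-1}$ for $j\ge1$. The Bessel recurrence reads $\sigma_j=1/(\beta_j-\sigma_{j+1})$, where $\beta_j:=2(\nu+j)/t\ge\psi+\psi^{-1}$. The map $\sigma\mapsto1/(\beta_j-\sigma)$ preserves $[0,\psi]$ and has Lipschitz constant at most $\psi^2$ there. Moreover $\sigma_j\to0$ as $j\to\infty$ with $d$ fixed. Hence $0<\sigma_j\le\psi$ for all $j$. For fixed $j$ we have $\beta_j\to\psi+\psi^{-1}$ as $d\to\infty$, so the contraction property gives $\sigma_j\to\psi$.

The differences $e_j:=\sigma_j-\sigma_{j+1}$ satisfy $e_j=\sigma_j\sigma_{j+1}(2/t+e_{j+1})$. Iterating, we find that $e_j>0$ and $te_1\to2\psi^2/(1-\psi^2)$. Since $\sigma_j$ decreases in $j$,
$$
\pi_M^2-\pi_{2M}=\pi_M(\sigma_1\cdots\sigma_M-\sigma_{M+1}\cdots\sigma_{2M})\ge\pi_Me_1\sigma_2\cdots\sigma_M.
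$$
It remains to use $d\ge2t$.
\end{proof}

\begin{proposition}\label{rigid}
Suppose that $N(\lambda)$ is bounded and $c\le(2/e)^{d/2}e^{o(d)}$. Let $H$ be a tame sequence of invariant harmonic polynomials, homogeneous of a fixed even degree $M\ge2$. Then $H(\lambda)\to0$.
\end{proposition}

\begin{proof}
Let $\ell(Q):=\Omega_d(t)^{-1}\int_SQ(\xi)u(t\xi)d\xi$, so $\ell(1)=1$. If $Q$ is real, invariant and homogeneous of even degree $n$, we may replace $u(t\xi)$ by $e^{it(\lambda,\xi)}$ in this integral. Recall Hobson's formula \cite{Ho}:
$$
Q(\partial)F(|y|^2/2)=\sum_k\frac{F^{(n-k)}(|y|^2/2)}{2^kk!}\Delta^kQ(y).
$$
We apply it to $F(s)=\Omega_d(t\sqrt{2s})$, for which $F^{(j)}(\frac12)=(-t)^j\pi_j\Omega_d(t)$. By \eqref{sphere} this gives
$$
\ell(Q)=(-1)^{n/2}\sum_k\frac{(-1)^k\pi_{n-k}}{(2t)^kk!}\Delta^kQ(\lambda).
$$
Thus $a:=\ell(H)=\pm\pi_MH(\lambda)$ is bounded, and
\begin{equation}\label{var}
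\ell((H-a)^2)=(\pi_{2M}-\pi_M^2)H(\lambda)^2+\sum_{k=1}^M\frac{(-1)^k\pi_{2M-k}}{(2t)^kk!}\Delta^k(H^2)(\lambda).
\end{equation}
Since $H$ is harmonic, $\Delta^k(H^2)=2^k\sum(\partial_{i_1}\cdots\partial_{i_k}H)^2\ge0$. By the Gaussian Poincar\'e inequality and tameness,
$$
\sum_{k=1}^M\frac{\Delta^k(H^2)(\lambda)}{(2d)^kk!}=\Var H(\lambda+Z)\le\frac1d\E|\nabla H(\lambda+Z)|^2\le\frac Cd.
$$
So the sum in \eqref{var} is at most $4^MC/d$, and $C$ does not depend on $\psi$.

Suppose that $|H(\lambda)|$ stays away from $0$ along a subsequence. By Lemma \ref{turan}, we can fix $\psi$ so close to $1$ that $\ell((H-a)^2)\le-1/d$ for all large $d$ in this subsequence. On the other hand, $u\ge-c$ and $\int_SH^2d\xi=\E H(Z)^2/\E|Z|^{2M}=O(1)$. Therefore
$$
\frac{\Omega_d(t)}d\le c\int_S(H-a)^2d\xi=O(c).
$$
By \eqref{debye}, this contradicts the assumption on $c$.
\end{proof}

\subsection{Proof of Theorem \ref{beyond}}
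If the theorem fails, there is a sequence of groups of one classical type, with unit vectors $\lambda$, such that $c\le(2/e)^{d/2}e^{o(d)}$. Then
\begin{equation}\label{contra}
\liminf\Big(-\frac{\log c}d\Big)>0.15.
\end{equation}
For fixed $\theta$ the series in \eqref{rhotest} is $O(N(\lambda)^{-2})$. Choosing $\theta$ with $3(1-\theta)^{2/3}<0.1$, we conclude that $N(\lambda)$ is bounded.

Lemma \ref{tame} and Proposition \ref{rigid} now show that $T_m(\lambda)\to\gamma_m$ for every $m$. Since $N(\lambda)^{2m}\ge T_m(\lambda)$, it follows that $\liminf N(\lambda)\ge2\sqrt2$. In \eqref{rhotest} let first $d\to\infty$, using dominated convergence, and then $\theta\to1$. We obtain
$$
\limsup\Big(-\frac{\log c}d\Big)\le\sum_{m\ge1}\frac{\zeta(2m)}{2m}\frac{C_mC_{m+1}}{16^m}.
$$
The sequence $4^{-m}\binom{2m}m$ is decreasing, so $16^{-m}C_mC_{m+1}\le\frac1{2(m+1)(m+2)}$ for $m\ge2$. Hence the right side is at most
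$$
\frac{\zeta(2)}{16}+\frac{\zeta(4)}4\sum_{m\ge2}\frac1{m(m+1)(m+2)}=\frac{\zeta(2)}{16}+\frac{\zeta(4)}{48}<0.13.
$$
This contradicts \eqref{contra}. \qed

\section{A positivity theorem for the asymptotic character}

\subsection{Determinantal formulas}
Fix integers $n,k$ with $1\le k\le n/4000$, and put $\eta:=10^{-3}$. Given $x\in\R^n$, let $p(z):=\prod_{j=1}^n(z-ix_j)$. For a polynomial $P$ set
$$
f_P(s):=\frac1{2\pi i}\oint\frac{e^{sz}P(z)}{p(z)}dz,\qquad L_\pm(P):=f_P(\pm1),
$$
where the contour surrounds all poles. Note that $f_{zP}=f_P'$. Define
$$
\D(x):=\det\big(L_\pm(z^{a+b})\big),\qquad \D_\epsilon(x):=\det\big(L_+(z^{a+2b+\epsilon})\big)_{0\le a,b<k},\quad\epsilon=0,1.
$$
In $\D$ the rows are indexed by pairs $(\pm,a)$ with $0\le a<k$, and the columns by $0\le b<2k$.

In Sections 4 and 5 we use the standard coordinates on $\h_\R$, with the pairing $\sum\lambda_jx_j$. This rescaling of the Killing form does not affect $c(G)$. We consider two cases.
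\begin{itemize}
\item[(A)] $G=SL_n$ and $\lambda_*=(1^k,0^{n-2k},(-1)^k)$, where exponents denote multiplicities. We extend $X(\lambda_*,\cdot)$ to $\R^n$ by invariance under translations along $(1,\dots,1)$.
\item[(B)] $G$ has type $B_r$, $C_r$ or $D_r$, $n=2r$ and $\lambda_*=(1^k,0^{r-k})$. We identify $(x_1,\dots,x_r)\in\h_\R$ with $x=(x_1,\dots,x_r,-x_1,\dots,-x_r)\in\R^n$. We put $\epsilon=1$ in type $D_r$ and $\epsilon=0$ otherwise.
\end{itemize}
In both cases $-\lambda_*\in W\lambda_*$, so $X(\lambda_*,x)$ is real.

\begin{lemma}\label{det}
In case {\rm(A)}, $X(\lambda_*,x)=\D(x)/\D(0)$. In case {\rm(B)}, $X(\lambda_*,x)=\D_\epsilon(x)/\D_\epsilon(0)$, and $\D(x)=\pm2^k\D_0(x)\D_1(x)$.
\end{lemma}

\begin{proof}
Since $X(\lambda_*,0)=1$, it suffices to prove that $X(\lambda_*,x)$ is a constant multiple of the relevant determinant for generic $x$.

(A) Let $z_j:=ix_j$. Letting $\lambda\to\lambda_*$ in \eqref{hc}, we see that $X(\lambda_*,x)$ is proportional to $\det(\phi_l(z_j))/\prod_{j<j'}(z_j-z_{j'})$. Here $\phi_l$ runs over the functions $z^a$ with $a<n-2k$ and $z^ae^{\pm z}$ with $a<k$. The matrix $(z_j^b/p'(z_j))$, $0\le b<n$, has determinant $\pm\prod_{j<j'}(z_j-z_{j'})^{-1}$. Multiplying the two matrices, we get the matrix with entries $\frac1{2\pi i}\oint\phi_l(z)z^bdz/p(z)$. In the row of $z^a$ the entry is $0$ for $a+b<n-1$ and $1$ for $a+b=n-1$. So its determinant is $\pm\D(x)$.

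(B) Let $v_j:=-x_j^2$, $1\le j\le r$. Let $\phi_0(s,y):=\sin(sy)/y$ and $\phi_1(s,y):=\cos(sy)$. The numerator of \eqref{hc} is a multiple of $\det(\sin\lambda_lx_j)$ in types $B_r,C_r$. In type $D_r$ it is a multiple of $\det(\cos\lambda_lx_j)$ once $\lambda_r=0$. Hence $X(\lambda_*,x)$ is proportional to the determinant with rows $v_j^a$ for $a<r-k$ and $\partial_s^a\phi_\epsilon(s,x_j)|_{s=1}$ for $a<k$, divided by $\prod_{j<j'}(v_j-v_{j'})$. Multiply by the matrix $(v_j^b/\prod_{l\ne j}(v_j-v_l))$, $0\le b<r$. By the residue formula,
$$
\sum_{j=1}^r\frac{v_j^b\,\phi_\epsilon(s,x_j)}{\prod_{l\ne j}(v_j-v_l)}=f_{z^{2b+\epsilon}}(s).
$$
The polynomial rows are removed as in case (A), and we obtain $\pm\D_\epsilon(x)$.

Finally, in case (B) the polynomial $p$ is even, so $L_-(z^m)=(-1)^{m+1}L_+(z^m)$. Taking sums and differences of the rows $(+,a)$ and $(-,a)$ separates the even columns of $\D$ from the odd ones. This gives the factorization.
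\end{proof}

Let
$$
\U:=\Big\{x\in\R^n:\ \sum_{j=1}^n\min\Big(1,\frac{|x_j-y|}n\Big)\le\eta n\ \text{ for some }y\in\R\Big\}.
$$
This set is star-shaped with respect to $0$ and invariant under translations along $(1,\dots,1)$.

\begin{theorem}\label{pos}
In both cases, $X(\lambda_*,x)>0$ whenever $x\in\U$.
\end{theorem}

The proof occupies the rest of this section. Its content is that $\D$ does not vanish on $\U$. By Lemma \ref{det}, $\D$ is invariant under translations along $(1,\dots,1)$. So from now on we assume that
\begin{equation}\label{small}
\sum_j\min(1,|x_j|/n)\le\eta n.
\end{equation}

\subsection{An a priori estimate}
Write $L:=L_+$, and let $B$ be the disk $|z-n|\le n/4$. Call a nonzero polynomial $P$ {\bf admissible} if $\deg P\le\eta n$ and each root of $P$ lies either in $B$ or in the half-plane $\re z\le0$. For such $P$ put
$$
\Sigma(P):=\sum_{w\in B,\ P(w)=0}\Big|L\Big(\frac P{z-w}\Big)\Big|.
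$$
Roots are always counted with multiplicity.

\begin{proposition}\label{apriori}
Let $P$ be admissible.

{\rm(i)} The numbers $L(P)$ and $\Sigma(P)$ are not both zero.

{\rm(ii)} If $\deg P\le\eta n-1$, then $|L((z-n)P)|\le\frac n{20}|L(P)|+4n\Sigma(P)$.
\end{proposition}

\begin{proof}
Let $f:=f_P$. Expanding $P/p$ at infinity shows that $f$ vanishes at $0$ to order exactly $n-1-\deg P\ge3n/4$. For $w\in\C$ let
$$
g_w(s):=\frac1{2\pi i}\oint\frac{e^{sz}P(z)}{(z-w)p(z)}dz=\int_0^se^{w(s-\sigma)}f(\sigma)d\sigma,
$$
where the contour also surrounds $w$. The two expressions agree because both solve $g'-wg=f$, $g(0)=0$. If $P(w)=0$, then $g_w(1)=L(P/(z-w))$. Integration by parts in $z$ gives $sf=\sum_jg_{ix_j}-\sum_{P(w)=0}g_w$. With $F:=g_0$, so that $F'=f$, this becomes
\begin{equation}\label{loop}
sF'-nF=E,\qquad E:=\sum_{j=1}^n(g_{ix_j}-g_0)-\sum_{P(w)=0}g_w.
\end{equation}

We estimate $f$ on $(0,1]$ by means of the weight
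$$
\omega(s):=\begin{cases}2^{n/2}s^{3n/4},&s\le1/2,\\ s^{n/4},&s\ge1/2,\end{cases}\qquad\|f\|:=\sup_{0<s\le1}\frac{|f(s)|}{\omega(s)}<\infty.
$$
For $0<\sigma\le s\le1$ we have
\begin{equation}\label{weight}
(\sigma/s)^{3n/4}\le\omega(\sigma)/\omega(s)\le(\sigma/s)^{n/4}.
\end{equation}

{\it Step 1: a bound for $E$.} If $\re w\le0$, then \eqref{weight} gives $|g_w(s)|\le\frac4ns\omega(s)\|f\|$. Using also $|e^{ix_j\tau}-1|\le\min(2,|x_j\tau|)$, we get
$$
|g_{ix_j}(s)-g_0(s)|\le\frac{16}n\min\Big(1,\frac{|x_j|}n\Big)s\omega(s)\|f\|.
$$
Now let $w\in B$. For $\sigma\le s\le\frac12$ we have
$$
|e^{w(s-\sigma)}|\le e^{5n(s-\sigma)/(8s)},\qquad\omega(\sigma)/\omega(s)\le e^{-3n(s-\sigma)/(4s)}.
$$
So $|g_w(s)|\le\frac8ns\omega(s)\|f\|$ for $s\le\frac12$. For $s\ge\frac12$ we integrate from the other end:
$$
g_w(s)=e^{-w(1-s)}g_w(1)-\int_s^1e^{-w(\sigma-s)}f(\sigma)d\sigma.
$$
Here $\re w\ge3n/4$, while $\omega(\sigma)\le\omega(s)e^{n(\sigma-s)/2}$ for $s\le\sigma\le1$. Hence
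$$
|g_w(s)|\le\omega(s)\Big(|g_w(1)|+\frac4n\|f\|\Big)\le s\omega(s)\Big(2|g_w(1)|+\frac8n\|f\|\Big).
$$
Summing these bounds, and using \eqref{small} and $\deg P\le\eta n$, we obtain
\begin{equation}\label{Ebound}
|E(s)|\le s\omega(s)K,\qquad K:=24\eta\|f\|+2\Sigma(P).
\end{equation}

{\it Step 2: a bound for $f$.} Solving \eqref{loop} from the point $s=1$ gives
$$
F(s)=s^nF(1)-s^n\int_s^1\sigma^{-n-1}E(\sigma)d\sigma.
$$
By \eqref{weight} and \eqref{Ebound}, the second term is at most $Ks\omega(s)/(\frac n4-1)\le\frac5nKs\omega(s)$ in absolute value. Also $n|F(1)|\le|f(1)|+K$ and $s^{n-1}\le\omega(s)$. Since $f=(nF+E)/s$, it follows that $\|f\|\le|L(P)|+7K$. Substituting this into the definition of $K$, we get $(1-168\eta)K\le24\eta|L(P)|+2\Sigma(P)$. Thus
\begin{equation}\label{Kbound}
|E(1)|\le K\le0.03|L(P)|+2.5\,\Sigma(P).
\end{equation}
If $L(P)=\Sigma(P)=0$, then $K=0$, so $f=0$, which is impossible. This proves (i).

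{\it Step 3.} Apply \eqref{Kbound} to the admissible polynomial $zP$. For this polynomial $F=f_P$, so $E(1)$ equals $Y:=L((z-n)P)$. We have $|L(zP)|\le|Y|+n|L(P)|$. The identity $\frac{zP}{z-w}=P+w\frac P{z-w}$ gives $\Sigma(zP)\le\eta n|L(P)|+\frac54n\Sigma(P)$. Therefore
$$
0.97|Y|\le0.0325\,n|L(P)|+3.125\,n\Sigma(P),
$$
which implies (ii).
\end{proof}

\subsection{Zeros of orthogonal polynomials}

\begin{proposition}\label{op}
Let $Q$ be a monic polynomial of degree $k$ with all roots in the half-plane $\re z\le0$. There is a unique monic polynomial $\Phi_+(Q)$ of degree $k$ such that
$$
L_+(z^aQ\,\Phi_+(Q))=0,\qquad0\le a<k.
$$
It depends continuously on $Q$, and all its roots lie in $B$.
\end{proposition}

\begin{proof}
Consider the bilinear form $\langle P,P'\rangle:=L(QPP')$ on polynomials. We construct inductively monic polynomials $P_m$ of degree $m$, $0\le m\le k$, with roots in $B$, each orthogonal to all polynomials of smaller degree. Start with $P_0=1$, and suppose that $P_0,\dots,P_m$ have been constructed. Put $h_j:=\langle P_j,P_j\rangle$. Since $3k+1\le\eta n$, Proposition \ref{apriori} applies to the polynomials below.

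For $j\le m$, orthogonality gives $\Sigma(QP_j^2)=0$. So by Proposition \ref{apriori}, $h_j\ne0$, and $\alpha_j:=\langle zP_j,P_j\rangle/h_j$ satisfies
$$
|\alpha_j-n|\le n/20.
$$
Next take $P=QP_jP_{j-1}$ with $1\le j\le m$. Then $L(P)=0$ and $L(zP)=h_j$. Each root of $P_j$ contributes $|h_{j-1}|$ to $\Sigma(P)$, and each root of $P_{j-1}$ contributes $0$. So by Proposition \ref{apriori}(ii), $\beta_j:=h_j/h_{j-1}$ satisfies
$$
|\beta_j|\le4nj\le4nk.
$$

If $m<k$, the next orthogonal polynomial is given by the three-term recurrence $P_{m+1}=(z-\alpha_m)P_m-\beta_mP_{m-1}$, with $\beta_0P_{-1}:=0$. It is the characteristic polynomial of the complex symmetric tridiagonal matrix with diagonal entries $\alpha_0,\dots,\alpha_m$ and off-diagonal entries $\sqrt{\beta_1},\dots,\sqrt{\beta_m}$. By Gershgorin's theorem, its roots $w$ satisfy
$$
|w-n|\le n/20+4\sqrt{nk}\le n/4.
$$
This completes the induction, and we put $\Phi_+(Q):=P_k$. The determinant of the linear system defining $\Phi_+(Q)$ is $h_0\cdots h_{k-1}\ne0$. This gives uniqueness and continuity.
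\end{proof}

The substitution $z\mapsto-z$, $x\mapsto-x$ preserves \eqref{small} and interchanges $L_+$ and $L_-$ up to sign. So we also have a continuous map $\Phi_-$, defined by $L_-$ on monic polynomials of degree $k$ with roots in $\re z\ge0$. The roots of $\Phi_-(Q)$ lie in $-B$.

\subsection{Proof of Theorem \ref{pos}}
Let $\mathcal K_\pm\subset\C^k$ be the compact set of monic polynomials of degree $k$ with all roots in $\pm B$. Moving every root to the nearest point of $B$ defines a continuous retraction of $\C^k$ onto $\mathcal K_+$. So by Brouwer's theorem the map $\Phi_+\circ\Phi_-:\mathcal K_+\to\mathcal K_+$ has a fixed point $P_+$. Put $P:=P_+\Phi_-(P_+)$. This is a monic polynomial of degree $2k$ with
\begin{equation}\label{mop}
L_+(z^aP)=L_-(z^aP)=0,\qquad0\le a<k.
\end{equation}

Suppose that $\D(x)=0$. A linear relation among the columns then gives a nonzero polynomial $U$ of degree less than $2k$ that satisfies the equations \eqref{mop}. Hence $P+\tau U$ satisfies them for every $\tau\in\C$.

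Let $\Theta$ be the set of $\tau$ for which $P+\tau U$ has $k$ roots in each of the half-planes $\re z>0$ and $\re z<0$. This set is open and contains $0$. For $\tau\in\Theta$, write $P+\tau U=Q_+Q_-$, where $Q_\pm$ is monic with roots in $\pm\re z>0$. By the uniqueness in Proposition \ref{op}, $Q_\pm=\Phi_\pm(Q_\mp)\in\mathcal K_\pm$. Thus $\Theta$ is the set of $\tau$ for which $P+\tau U$ lies in the compact set $\mathcal K_+\cdot\mathcal K_-$. So $\Theta$ is a nonempty open compact subset of $\C$, which is absurd.

We have shown that $\D$ has no zeros on $\U$. By Lemma \ref{det}, neither does $X(\lambda_*,\cdot)$, in either case. This function is real and equals $1$ at the origin, and $\U$ is star-shaped. So it is positive on $\U$. \qed

\section{The upper bound for $c(G)$}

\subsection{Decay outside the positivity region}
We keep the notation of Section 4, but no longer assume \eqref{small}. Let $M:=2k$ in case (A) and $M:=k$ in case (B).

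\begin{proposition}\label{decay}
If $x\notin\U$, then
$$
|X(\lambda_*,x)|\le\big(n^2(4en/k)^ke^{-\eta^2n/6}\big)^M.
$$
\end{proposition}

\begin{proof}
We may assume that $0$ is a median of $x_1,\dots,x_n$. In case (A) this is achieved by a translation, and in case (B) it is automatic. For $z=\pm n+iy$ write
$$
|p(z)|=n^n\Psi(y),\qquad\Psi(y):=\prod_j\Big(1+\frac{(y-x_j)^2}{n^2}\Big)^{1/2}.
$$
At least half of the $x_j$ satisfy $|y-x_j|\ge|y|$, so $\Psi(y)\ge|z/n|^{n/2}$. Moreover, $\frac12\log(1+\tau^2)\ge\frac13\min(1,|\tau|)^2$. Since $x\notin\U$, the Cauchy--Schwarz inequality gives $\Psi(y)\ge e^{\eta^2n/3}$. Taking the geometric mean of the two bounds, we get, for $0\le m\le3k$,
$$
|z^m/p(z)|\le n^{m-n}|z/n|^{-2}e^{-\eta^2n/6}.
$$
The contour defining $L_\pm(z^m)$ can be deformed to the line $\re z=\pm n$. Therefore
\begin{equation}\label{entry}
|L_\pm(z^m)|\le\tfrac12e^nn^{m-n+1}e^{-\eta^2n/6}.
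\end{equation}

By Lemma \ref{det}, $X(\lambda_*,x)$ is the ratio of the values at $x$ and at $0$ of a determinant of size $M$. After rescaling its rows and columns, the entries of this determinant have the form
$$
\frac{(n-1-b)!}{a!}L_\pm(z^{a+b}),\qquad0\le a<k,\quad0\le b<2k.
$$
At $x=0$ we have $f_{z^m}(s)=s^{n-1-m}/(n-1-m)!$, so these entries equal $\pm\binom{n-1-b}a$. Thus the denominator of our ratio is a nonzero integer. At $x$, by \eqref{entry}, the entries are bounded by
$$
\frac{n!\,e^n}{2n^n}\cdot\frac{n^a}{a!}\cdot\frac{n^b(n-1-b)!}{(n-1)!}\cdot e^{-\eta^2n/6}\le n\cdot(en/k)^k\cdot4^k\cdot e^{-\eta^2n/6}.
$$
Expanding the determinant and using $M!\le n^M$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The lower bound was proved in Section 2. For the upper bound, first let $G$ be classical of large rank, and take $k:=\lfloor10^{-9}n\rfloor$. Then
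$$
k\log(4en/k)\le2.4\cdot10^{-8}n,\qquad\eta^2n/6\ge1.6\cdot10^{-7}n.
$$
So by Theorem \ref{pos} and Proposition \ref{decay}, for large $n$ we have $X(\lambda_*,x)\ge-e^{-10^{-7}nM}$ for all $x$. In both cases $nM=(2+o(1))10^{-9}d$. Hence
$$
c(G)\le c(G,\lambda_*)\le e^{-10^{-16}d}
$$
for all but finitely many $G$.

For any $G$, if the product in \eqref{rho} is negative, then it has a negative factor. Such a factor exceeds $-1/\pi$, and the other factors are at most $1$ in absolute value. So $c(G)\le c(G,\rho)\le1/\pi$. Decreasing $\kappa$, we can therefore include the finitely many remaining groups. \qed

\section{Proof of Corollary \ref{char}}

Kr\"oger's theorem \cite{Kr} states that every nonconstant real Laplace eigenfunction $\phi$ on a closed connected $d$-dimensional manifold of nonnegative Ricci curvature satisfies $-\min\phi\ge b_d\max\phi$. Applying it to $\re\chi_\mu$ on $G_c$ with a bi-invariant metric gives $\tilde c(G)\ge b_d$.

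For the other inequality we use \cite[Theorem 1.2]{ER}, which says that $|X(\lambda,x)|\le C(G)|\lambda|^{-1}|x|^{-1}$. It implies that $c(G,\lambda)$ is continuous on $\h_\R\setminus0$. So it suffices to show that $\tilde c(G)\le c(G,\lambda)$ for every nonzero dominant $\lambda$ in the root lattice, since the rays through such $\lambda$ are dense in the Weyl chamber.

The characters $\chi_{N\lambda}$ descend to the compact maximal torus $T$ of the adjoint group. Fix $\alpha\in R_+$, and decompose the representation into irreducible modules over the subgroup generated by the torus and the root $SL_2$ attached to $\alpha$. The character of each summand is a geometric progression, of absolute value at most $2/|1-e^\alpha(g)|$ at $g\in T$. The number of summands is the total multiplicity of the weights $\mu$ with $(\mu,\alpha^\vee)\in\{0,1\}$. This number is $o(\chi_{N\lambda}(1))$, because the rescaled distribution of weights converges to the Duistermaat--Heckman measure, which is absolutely continuous (\cite{He}). Every $g\ne1$ in $T$ has $e^\alpha(g)\ne1$ for some $\alpha$. Hence $\chi_{N\lambda}/\chi_{N\lambda}(1)\to0$ uniformly outside any neighborhood of $1$ in $T$.

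For $|x|\le\varepsilon$ with $\varepsilon$ small, \eqref{rho} gives
$$
\re\frac{\chi_{N\lambda}(e^{ix})}{\chi_{N\lambda}(1)}\ge-\frac{c(G,\lambda+\rho/N)}{\min_{|y|\le\varepsilon}X(\rho,y)}.
$$
Letting $N\to\infty$ and then $\varepsilon\to0$, we obtain $\tilde c(G)\le c(G,\lambda)$. The last assertion of the corollary follows from Lemma \ref{bd} and Theorem \ref{main}. \qed

\end{document}
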